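\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\title[Fibrations by unit spheres and congruent ellipsoids]{The dimensions of fibrations by unit spheres\\ and by congruent ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that unit $n$-spheres fiber a nonempty open subset of $\R^d$ exactly when $d\ge 2n+2$, or $d=2n+1$ and $n\in\{0,1,3,7\}$. This answers a question of Asimov, Frick, Harrison, and Pegden. We also solve the problem for congruent copies of any $n$-dimensional ellipsoid: apart from the same four exceptions, the condition is $d\ge n+1+m$, where $m$ is the largest multiplicity of a semiaxis. Without continuity the restrictions fail, and all of $\R^{n+3}$ is a disjoint union of unit $n$-spheres.
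\end{abstract}

\maketitle

\section{Motivation and statement of results}

Conway and Croft \cite{CC} used a well-ordering of the reals to partition $\R^3$ into unit circles. The circles can even be chosen pairwise unlinked \cite{JW}, and there is an explicit partition if their radii may vary \cite{Sz}. In higher dimensions, $\R^{2n+1}$ can be partitioned into unit $n$-spheres \cite{BM}, and $\R^{n+2}$ into topological $n$-spheres \cite{BF}. A recent overview is given by Fatalini \cite{Fa}, who lists the existence of partitions of $\R^d$ into unit $n$-spheres as open for $n+2\le d\le 2n$.

No partition of $\R^3$ into round circles is continuous \cite{Co}, and so it is natural to look for continuous partitions of smaller sets. Following Asimov, Frick, Harrison, and Pegden \cite{AFHP}, we say that a nonempty open set $E\subset\R^d$ is \emph{fibered} by unit $n$-spheres if it is partitioned into them in such a way that the center and the $(n+1)$-plane of the sphere through $p$ are continuous functions of $p\in E$. The main theorem of \cite{AFHP} says that this requires $d\ge 2n+1$, with equality possible only for $n\in\{0,1,3,7\}$. The same paper gives examples for these four values of $n$. It asks \cite[Question 1.2]{AFHP} whether other values of $n$ occur in any dimension $d$, and what the least such $d$ is.

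Two possible patterns are suggested there. One comes from fibrations of spheres by great spheres, whose fibers only have dimension $0$, $1$, $3$, or $7$. The other comes from fibrations of $\R^d$ by skew $n$-planes, which are governed by the Hurwitz--Radon function \cite{OT}; these exist for all $n$, but $d$ must be exponentially large in $n$.

A simple example shows that unit spheres follow neither pattern. For $0<\rho<1$ and $y\in\R^{n+1}$, the set
\begin{equation}\label{eq:basic}
S_{\rho,y}=\bigl\{\bigl(\rho\,\theta,\ y+\sqrt{1-\rho^2}\,\theta\bigr):\theta\in S^n\bigr\}\subset\R^{n+1}\times\R^{n+1}
\end{equation}
is an isometric image of $S^n$. A point $(x,x')$ with $0<|x|<1$ lies on exactly one of these spheres, namely the one with $\rho=|x|$ and $y=x'-\sqrt{1-|x|^2}\,x/|x|$. Thus the product of a punctured ball with $\R^{n+1}$ is fibered by unit $n$-spheres, and we obtain a complete answer to the question.

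\begin{theorem}\label{thm:spheres}
Some nonempty open subset $E\subset\R^d$ is fibered by unit $n$-spheres if and only if
\[
d\ge 2n+2,\qquad\text{or}\qquad d=2n+1\ \text{ and }\ n\in\{0,1,3,7\}.
\]
For $d\ge 2n+2$, one can choose $E$ so that $\R^d\setminus E$ has measure zero.
\end{theorem}

Our main result removes the assumption that the fibers are round. An \emph{$n$-ellipsoid} $M\subset\R^d$ is an isometric copy of $\{x\in\R^{n+1}:\sum x_i^2/a_i^2=1\}$. We write $a_1(M)\ge\dots\ge a_{n+1}(M)>0$ for its semiaxes, and $m(M)$ for the largest number of times that one value occurs in this list. So $M$ is round exactly when $m(M)=n+1$. In a fibration by ellipsoids, we require the center, the plane, and the defining quadratic form of the fiber $F(p)$ through $p$ to be continuous in $p$.

\begin{theorem}\label{thm:main}
Let $M$ be an $n$-ellipsoid. Some nonempty open subset of $\R^d$ is fibered by congruent copies of $M$ if and only if
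\[
d\ge n+1+m(M),\qquad\text{or}\qquad M\text{ is round, }\ d=2n+1,\ \text{ and }\ n\in\{0,1,3,7\}.
\]
\end{theorem}

For surfaces, the least dimension is therefore $4$ for an ellipsoid with three different axes, $5$ for a nonround ellipsoid of revolution, and $6$ for a sphere. For every $n\ge1$, there are ellipsoids arbitrarily close to the unit $n$-sphere whose least dimension is $n+2$.

The lower bound in \cite{AFHP} rests on a bound for the diameter of a fiber. The diameter involves only $a_1$, whereas the repeated semiaxis in Theorem \ref{thm:main} may be anywhere in the list. We give a different argument, which does not need the fibers to be congruent at all.

\begin{theorem}\label{thm:obstruction}
Let $d=n+1+k$, where either $0\le k<n$, or $k=n$ and $n\notin\{0,1,3,7\}$. Suppose that an open set $E\subset\R^d$ is fibered by $n$-ellipsoids of arbitrary shapes and sizes. Then every neighborhood of every $p\in E$ contains points $p^+,p^-\in E$ such that
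\[
a_i(F(p^+))>a_{i+k}(F(p))\quad\text{and}\quad a_i(F(p))>a_{i+k}(F(p^-))\qquad\text{for }1\le i\le n+1-k.
\]
In particular, if the fibers are round, then their radius has no local maximum and no local minimum.
\end{theorem}

The main theorem of \cite{AFHP} is the statement that, in the same dimensions, the radius is not constant. Finally, we show that continuity is essential for that theorem and for ours.

\begin{theorem}\label{thm:wild}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] For every $d\ge n+3$, the space $\R^d$ can be partitioned into unit $n$-spheres.
\item[(b)] Pairwise disjoint unit $n$-spheres in $\R^d$ can cover a nonempty open set if and only if $d\ge n+2$.
\end{enumerate}
\end{theorem}

Part (a) settles the range $n+2\le d\le 2n$ mentioned above, except for $d=n+2$. We have not been able to decide that case, which is also raised in \cite{AFHP}; the set which we partition in (b) is a closed solid cylinder. Both constructions use the axiom of choice, which suggests a further problem.

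\begin{question}
Is there a Borel partition of $\R^d$ into unit $n$-spheres for some $d\le 2n$?
\end{question}

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:obstruction} and reduces Theorems \ref{thm:spheres} and \ref{thm:main} to explicit constructions. These are given in Section \ref{sec:ex}, together with the proof of Theorem \ref{thm:wild}.

\section{Proof of the main results}\label{sec:proof}

We use three classical facts.
\begin{itemize}
\item \emph{Borsuk's theorem.} For $k\ge1$, a continuous odd map $S^k\to S^k$ has odd degree.
\item \emph{Adams's theorem.} If $n\ge1$ and a continuous map $S^n\times S^n\to S^n$ has odd degree in each variable, then $n\in\{1,3,7\}$. Indeed, its Hopf construction $S^{2n+1}\to S^{n+1}$ has Hopf invariant equal, up to sign, to the product of the two degrees \cite[Chapter I, \S5]{SE}, and an odd Hopf invariant occurs only for these $n$ \cite{Ad}.
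\item \emph{Cauchy interlacing} \cite[\S4.3]{HJ}. Suppose that a quadratic form on an inner product space has eigenvalues $\lambda_1\le\dots\le\lambda_{n+1}$, and that its restriction to a subspace of codimension $k$ has eigenvalues $\mu_1\le\dots\le\mu_{n+1-k}$. Then $\lambda_i\le\mu_i\le\lambda_{i+k}$.
\end{itemize}

Until the end of the proof of Theorem \ref{thm:obstruction} we assume its hypotheses, which imply $n\ge1$. Choose orthonormal coordinates $\R^d=\R^{n+1}\times\R^k$ in which $F(p)$ lies in the first factor and is centered at the origin. Let $N$ be the normal space of $F(p)$ at $p$, a vector space of dimension $k+1$, and let $D\subset N$ be a small open ball centered at $0$. For $v\in D$ put $F_v=F(p+v)$. If $D$ is small enough, the plane of $F_v$ is the graph of an affine map $f_v\colon\R^{n+1}\to\R^k$, whose linear part we call $A_v$. Then
\[
F_v=\{(x,f_v(x)):q_v(x-c_v)=1\},
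\]
where $c_v\in\R^{n+1}$ and $q_v$ is a positive definite quadratic form. All these data are continuous in $v$, with $f_0=0$ and $c_0=0$.

\begin{lemma}\label{lem:local}
If $D$ is small enough, then for all distinct $v,w\in D$ the fibers $F_v$ and $F_w$ are disjoint and $q_v(c_w-c_v)<1$.
\end{lemma}

\begin{proof}
The inequality follows from continuity. If disjointness fails for every $D$, there are $v_j\ne w_j$ tending to $0$ with $F_{v_j}=F_{w_j}$. Let $x_j,x_j'\in\R^{n+1}$ be the first components of $p+v_j$ and $p+w_j$. Using the same letter for a quadratic form and its symmetric bilinear form, we have
\[
v_j-w_j=\bigl(x_j-x_j',\,A_{v_j}(x_j-x_j')\bigr),\qquad q_{v_j}\bigl(x_j-x_j',\ x_j+x_j'-2c_{v_j}\bigr)=0.
\]
A limit point of $(v_j-w_j)/|v_j-w_j|$ is therefore a unit vector $(u,0)\in N$ with $q_0(u,p)=0$. This vector is both normal and tangent to $F(p)$ at $p$, which is impossible.
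\end{proof}

Fix such a ball $D$, and let $X=\{(v,w)\in D\times D:v\ne w\}$. We call a map $G$ on $X$ \emph{antisymmetric} if $G(w,v)=-G(v,w)$.

The idea is to compare two fibers from a point which lies equally deep inside both of their projections to $\R^{n+1}$. For $(v,w)\in X$, define
\[
z=z(v,w)=\frac{\alpha c_v+\alpha'c_w}{\alpha+\alpha'},\qquad\text{where }\ \alpha=\sqrt{q_v(c_w-c_v)},\quad \alpha'=\sqrt{q_w(c_w-c_v)},
\]
and put $z=c_v$ if $c_v=c_w$. The point $z$ is symmetric in $v$ and $w$. It lies on the segment from $c_v$ to $c_w$, so it is continuous also where $c_v=c_w$. Moreover
\[
q_v(z-c_v)=q_w(z-c_w)=:\kappa<1,
\]
because both sides equal $(\alpha\alpha'/(\alpha+\alpha'))^2<\alpha^2$ when $c_v\neq c_w$.

For $\theta\in S^n$, let $r_v(\theta)$ be the positive root $t$ of $q_v(z+t\theta-c_v)=1$. Define $r_w(\theta)$ in the same way, with the same point $z$. Both are continuous functions of $(v,w,\theta)$. The negative root of the first equation is $-r_v(-\theta)$, so the formula for the product of the roots gives
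\begin{equation}\label{eq:power}
r_v(\theta)\,r_v(-\theta)=\frac{1-\kappa}{q_v(\theta)},\qquad r_w(\theta)\,r_w(-\theta)=\frac{1-\kappa}{q_w(\theta)}.
\end{equation}
Now define $\beta\colon X\to\R^k$ and $\Gamma\colon X\times S^n\to\R\times\R^k$ by
\begin{align*}
\beta(v,w)&=f_v(z)-f_w(z),\\
\Gamma(v,w,\theta)&=\Bigl(r_v(\theta)-r_w(\theta),\ \ \beta(v,w)+\frac{r_v(\theta)+r_w(\theta)}{2}\,(A_v-A_w)\theta\Bigr).
\end{align*}
Both maps are continuous and antisymmetric in $(v,w)$. The map $\Gamma$ never vanishes: at a zero, the point $x=z+r_v(\theta)\theta=z+r_w(\theta)\theta$ would satisfy $f_v(x)=f_w(x)$, and $(x,f_v(x))$ would lie on both fibers. We write $\widehat\Gamma=\Gamma/|\Gamma|$, a map to $S^k$.

The topological content of the proof lies in the next two lemmas. The first will produce zeros of $\beta$, and the second describes the two fibers at such a zero.

\begin{lemma}\label{lem:degree}
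Let $G\colon X\to S^k$ be continuous and antisymmetric, and let $\Sigma\subset D$ be a $k$-sphere centered at $0$. Then the map $\Sigma\to S^k$, $v\mapsto G(v,0)$, is surjective. If $k\ge1$, its degree is odd.
\end{lemma}

\begin{lemma}\label{lem:definite}
If $\beta(v,w)=0$, then $q_w-q_v$ is positive definite or negative definite on the subspace $L=\ker(A_v-A_w)$, which has dimension at least $n+1-k\ge1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
The maps $v\mapsto G(v,-tv)$, $0\le t\le1$, form a homotopy from the given map to an odd map. For $k\ge1$ the claim follows from Borsuk's theorem. For $k=0$ the homotopy is constant, and an odd map between two $0$-spheres is onto.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:definite}]
Put $h(\theta)=r_v(\theta)-r_w(\theta)$. For $\theta\in L\cap S^n$ we have $\Gamma(v,w,\theta)=(h(\theta),0)$, so $h(\theta)\ne0$. If $h$ is positive on all of $L\cap S^n$, then $q_v<q_w$ there by \eqref{eq:power}, and if it is negative on all of $L\cap S^n$, then $q_v>q_w$ there. It remains to show that $h$ cannot take both signs on $L\cap S^n$.

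Suppose that it does. Then $L\cap S^n$ is disconnected, so $k=n$, the space $L$ is spanned by a unit vector $u$, and $h(u)h(-u)<0$. Consider
\[
\gamma\colon S^n\to S^n,\qquad \gamma(\theta)=\widehat\Gamma(v,w,\theta).
\]
We claim that $\gamma(\theta)\ne\gamma(-\theta)$ for all $\theta$. For $\theta=\pm u$, the first components have opposite signs. For any other $\theta$, the second components are a positive and a negative multiple of the nonzero vector $(A_v-A_w)\theta$. This proves the claim. Hence $\gamma(\theta)-t\gamma(-\theta)\neq 0$ for $0\le t\le1$, and normalizing gives a homotopy from $\gamma$ to an odd map. So $\gamma$ has odd degree.

Since $D$ has dimension $n+1\ge2$, the space $X$ is path connected. Therefore $\theta\mapsto\widehat\Gamma(v',w',\theta)$ has odd degree for every $(v',w')\in X$. Choose a sphere $\Sigma$ as in Lemma \ref{lem:degree}. The map
\[
\Sigma\times S^n\to S^n,\qquad (v',\theta)\mapsto\widehat\Gamma(v',0,\theta),
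\]
has odd degree in $\theta$, and by Lemma \ref{lem:degree} it has odd degree in $v'$. Adams's theorem gives $n\in\{1,3,7\}$, which we have excluded for $k=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
By Lemma \ref{lem:definite}, the zero set of $\beta$ is the disjoint union of the set $Z_+$ where $q_w-q_v$ is positive definite on $L$ and the set $Z_-$ where it is negative definite. Exchanging $v$ and $w$ exchanges these sets. The same lemma shows that a zero $(v,w)$ of $\beta$ belongs to $Z_+$ if and only if some $\theta\in S^n$ satisfies
\[
A_v\theta=A_w\theta\qquad\text{and}\qquad q_v(\theta)\le q_w(\theta).
\]
Since $S^n$ is compact, $Z_+$ is closed in $X$, and hence so is $Z_-$.

By Urysohn's lemma there is a continuous $\varphi\colon X\to[0,1]$ equal to $1$ on $Z_+$ and to $0$ on $Z_-$. The function $\sigma(v,w)=\varphi(v,w)-\varphi(w,v)$ equals $\pm1$ on $Z_\pm$. Thus $(\sigma,\beta)\colon X\to\R\times\R^k$ is antisymmetric and nowhere zero. We apply Lemma \ref{lem:degree} to its normalization and take preimages of $(\pm1,0)$. This shows that every sphere $\Sigma\subset D$ centered at $0$ contains points $v^\pm$ with $(v^\pm,0)\in Z_\pm$. Put $p^\pm=p+v^\pm$. The pairs $(v^+,0)$ and $(0,v^-)$ both lie in $Z_+$, so it suffices to prove that
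\[
a_i(F_v)>a_{i+k}(F_w)\qquad\text{for all }(v,w)\in Z_+\text{ and }1\le i\le n+1-k.
\]

In our coordinates, the Euclidean metric on the plane of $F_v$ is $g_v(x)=|x|^2+|A_vx|^2$. The eigenvalues of $q_v$ with respect to $g_v$ are $a_1(F_v)^{-2}\le\dots\le a_{n+1}(F_v)^{-2}$, and likewise for $w$. Choose a subspace $L'\subset L$ of dimension $n+1-k$. On $L'$ the metrics $g_v$ and $g_w$ coincide. Let $\mu_i(v)$ and $\mu_i(w)$ be the eigenvalues of $q_v|_{L'}$ and $q_w|_{L'}$ with respect to this common metric, in increasing order. Since $q_w-q_v$ is positive definite on $L'$, the min--max principle gives $\mu_i(v)<\mu_i(w)$. By Cauchy interlacing,
\[
a_i(F_v)^{-2}\le\mu_i(v)<\mu_i(w)\le a_{i+k}(F_w)^{-2}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Remark 2.4]{AFHP} it is asked whether the obstruction for unit spheres can be obtained by applying the Borsuk--Ulam theorem on the boundary of a transverse disk. The odd map $\Sigma\to\R^k$, $v\mapsto\beta(v,-v)$, does this for every $k\le n$ and $n\ge1$. It has a zero, and for unit spheres $q_v=g_v$, so at that zero the two quadratic forms agree on $L$. By \eqref{eq:power}, $h$ takes opposite signs at antipodal points of $L\cap S^n$. Hence $k=n$, and the planes of the two fibers meet in a line along which the points of the two spheres alternate. In other words, $d=2n+1$ and these fibers are linked.
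\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:spheres} and \ref{thm:main}]
Let $m=m(M)$, and suppose that copies of $M$ fiber an open subset of $\R^d$ with $d<n+1+m$. Then $k=d-n-1$ satisfies $0\le k\le m-1\le n$. At least $k+1$ semiaxes of $M$ are equal, so $a_i(M)=a_{i+k}(M)$ for some $i$, and the conclusion of Theorem \ref{thm:obstruction} fails. Therefore $k=n$ and $n\in\{0,1,3,7\}$. In that case $d=2n+1$ and $m=n+1$, so $M$ is round.

Conversely, Example \ref{ex:ellipsoid} gives a fibration for $d=n+1+m$. Multiplying the open set by $\R^j$, and each fiber by the points of $\R^j$, gives all larger $d$. Example \ref{ex:hopf} covers the four exceptional cases, after scaling. This proves Theorem \ref{thm:main}, and its case $m=n+1$ is the first statement of Theorem \ref{thm:spheres}.

For the second statement, the Vitali covering theorem provides disjoint open balls $B_1,B_2,\dots\subset\R^{n+1}$, with centers $x_j$ and radii $\rho_j\le1$, whose union has full measure. The spheres \eqref{eq:basic} with $\rho<\rho_j$, translated by $(x_j,0)$, fiber $(B_j\setminus\{x_j\})\times\R^{n+1}$. These open sets are disjoint, and their union has full measure in $\R^{2n+2}$. Products again give all larger $d$.
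\end{proof}

\section{Examples}\label{sec:ex}

In \eqref{eq:basic} a sphere is tilted into $n+1$ new directions, so that its projection is a smaller sphere. To treat an ellipsoid we want to shrink its projection using only $m(M)$ new directions. This is possible by the following case of the classical converse to interlacing for rank one perturbations; see \cite[\S4.3]{HJ}. We include the proof because we need the dependence on the parameter.

\begin{lemma}\label{lem:rankone}
Let $s_1>\dots>s_r>0$, and let $I$ be the interval of those $\tau\in(0,1)$ with $\tau s_j>s_{j+1}$ for all $j<r$. There is a real analytic map $b\colon I\to\R^r$ such that the matrix $\tau\diag(s_1,\dots,s_r)+b(\tau)b(\tau)^{T}$ has eigenvalues $s_1,\dots,s_r$.
\end{lemma}

\begin{proof}
Put $t_j=\tau s_j$, so that $s_1>t_1>s_2>\dots>s_r>t_r$. For $l\ne j$ the numbers $s_l-t_j$ and $t_l-t_j$ have the same sign. We can therefore define $b_j>0$, analytically in $\tau$, by
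\[
b_j^2=(s_j-t_j)\prod_{l\ne j}\frac{s_l-t_j}{t_l-t_j}.
\]
The characteristic polynomial of $\diag(t_1,\dots,t_r)+bb^T$ is
\[
\prod_l(t_l-\lambda)+\sum_j b_j^2\prod_{l\ne j}(t_l-\lambda).
\]
It has the same leading term as $\prod_l(s_l-\lambda)$ and the same values at the $r$ points $\lambda=t_j$. So the two polynomials are equal.
\end{proof}

\begin{example}\label{ex:ellipsoid}
Let $M$ have semiaxes $a_1,\dots,a_{n+1}$, and put $m=m(M)$ and $\Lambda=\diag(a_1,\dots,a_{n+1})$. Let $\tau_0$ be the largest of the ratios $a_j^2/a_i^2$ that are less than $1$, or $\tau_0=0$ if $M$ is round.

Divide the indices $1,\dots,n+1$ into $m$ groups by placing the $l$th occurrence of each value in the $l$th group. Within a group the semiaxes are distinct, so for $\tau\in(\tau_0,1)$ Lemma \ref{lem:rankone} applies to their squares. Let $C_\tau$ be the $m\times(n+1)$ matrix whose $l$th row contains the resulting vector $b(\tau)$ in the positions of the $l$th group, and zeros elsewhere. The matrix $\tau\Lambda^2+C_\tau^TC_\tau$ is block diagonal with respect to the groups, and its eigenvalues are $a_1^2,\dots,a_{n+1}^2$. Hence the linear map
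\[
\R^{n+1}\to\R^{n+1}\times\R^m,\qquad\theta\mapsto(\sqrt\tau\,\Lambda\theta,\ C_\tau\theta),
\]
has singular values $a_1,\dots,a_{n+1}$, and it takes $S^n$ to a congruent copy of $M$. Now consider
\[
\Phi\colon(\tau_0,1)\times\R^m\times S^n\to\R^{n+1}\times\R^m,\qquad\Phi(\tau,y,\theta)=(\sqrt\tau\,\Lambda\theta,\ y+C_\tau\theta).
\]
This is an analytic diffeomorphism onto the open set $E=\{(x,x'):\tau_0<|\Lambda^{-1}x|^2<1\}$, with inverse given by
\[
\tau=|\Lambda^{-1}x|^2,\qquad\theta=\Lambda^{-1}x/\sqrt\tau,\qquad y=x'-C_\tau\theta.
\]
So the sets $\Phi(\{(\tau,y)\}\times S^n)$ fiber $E\subset\R^{n+1+m}$ by congruent copies of $M$. For the unit sphere we recover \eqref{eq:basic}, with $\rho=\sqrt\tau$.
\end{example}

\begin{example}\label{ex:hopf}
For completeness we recall the fibrations of \cite[Section 3]{AFHP}, with a short verification near one fiber. Let $n\in\{0,1,3,7\}$, and identify $\R^{n+1}$ with the real numbers, complex numbers, quaternions, or octonions, with imaginary units $e_1,\dots,e_n$. For $y\in\R^{n+1}$ and $\theta\in S^n$ put
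\[
H_y\theta=\bigl(\langle e_1y,\theta\rangle,\dots,\langle e_ny,\theta\rangle\bigr),\qquad
\Psi(y,\theta)=(y,0)+\frac{(\theta,H_y\theta)}{|(\theta,H_y\theta)|}\in\R^{n+1}\times\R^n.
\]
For fixed $y$ this parametrizes a unit $n$-sphere. The derivative of $\Psi$ at $(0,\theta)$ in the direction $y$ is $(y,H_y\theta)$, and its components normal to $S^n\times\{0\}$ are $(\langle y,\theta\rangle,H_y\theta)$. This vector has length $|y|$, because $y,e_1y,\dots,e_ny$ are orthogonal and have equal length. So $\Psi$ is a local diffeomorphism at each point of the compact set $\{0\}\times S^n$, on which it is injective. It therefore maps $\{|y|<\varepsilon\}\times S^n$ diffeomorphically onto an open subset of $\R^{2n+1}$ for some $\varepsilon>0$.
\end{example}

We finish with the discontinuous examples.

\begin{proof}[Proof of Theorem \ref{thm:wild}]
We use transfinite induction as in \cite{CC}. Let $\mathfrak c$ be the cardinality of $\R$, and let $\mathcal S$ be a family of spheres in a set $Y\subset\R^d$ with the following property.
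\begin{enumerate}
\item[$(*)$] Given fewer than $\mathfrak c$ members of $\mathcal S$ and a point $p\in Y$ on none of them, some member of $\mathcal S$ contains $p$ and is disjoint from all of them.
\end{enumerate}
Then a subfamily of $\mathcal S$ partitions $Y$. Indeed, well-order $Y$ so that each point has fewer than $\mathfrak c$ predecessors, go through the points in order, and use $(*)$ to add a sphere whenever the current point is not yet covered.

(a) By taking products, it is enough to treat $Y=\R^n\times\R^3$. Let $\mathcal S$ consist of the unit $n$-spheres
\[
S(u,y,e)=\{(u+x,\ y+te):x\in\R^n,\ t\in\R,\ |x|^2+(t-1)^2=1\},
\]
where $(u,y)\in Y$ and $e\in S^2$. The sphere $S(u,y,e)$ contains $(u,y)$, and the projection to $\R^3$ takes all its other points into the open ray $\{y+te:t>0\}$.

Now let $p=(u,y)$ and fewer than $\mathfrak c$ spheres be given as in $(*)$. Each given sphere projects into a line in $\R^3$. Some plane contains both this line and $y$, so the directions $e$ for which the open ray from $y$ meets the line lie on one great circle. Fewer than $\mathfrak c$ great circles cannot cover $S^2$, since each meets a fixed smaller circle in at most two points. Choose $e$ on none of them. Then $S(u,y,e)\setminus\{p\}$ misses the given spheres because its projection misses their projections, and $p$ misses them by assumption. This proves $(*)$.

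(b) Disjoint unit $n$-spheres in $\R^{n+1}$ have centers more than $2$ apart. So there are only countably many of them, and their union has measure zero. For the converse it is enough to partition $Y=\{x\in\R^n:|x|\le1\}\times\R^2$. Let $\mathcal S$ consist of the unit $n$-spheres
\[
S(c,e)=\{(x,\ c+te):|x|^2+t^2=1\},\qquad c\in\R^2,\ e\in S^1.
\]
Let $p=(x,y)\in Y$ and $t_0=\sqrt{1-|x|^2}$. For every $e\in S^1$, the sphere $S(y-t_0e,e)$ contains $p$. Suppose that it meets a sphere $S(c',e')$ not containing $p$. Then $y+(t-t_0)e=c'+tf$ for some $t$ and some $f\in\{e',-e'\}$, that is,
\[
y-c'-t_0f=(t-t_0)(f-e).
\]
The left side does not depend on $e$, and it is nonzero because $p\notin S(c',e')$. So $e\ne f$, and $e$ is the second intersection point of $S^1$ with the line through $f$ parallel to $y-c'-t_0f$. Each given sphere thus excludes at most two values of $e$, and $(*)$ follows.
\end{proof}

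\section{History}

According to the account in \cite{AFHP}, Asimov asked around 1970 whether unit circles can fiber an open subset of $\R^3$, and he found the first example in the early 1990s. The necessity of the condition in Theorem \ref{thm:spheres} and the fibrations of Example \ref{ex:hopf} are due to Asimov, Frick, Harrison, and Pegden, as is the idea of combining a transverse disk with the Borsuk--Ulam theorem. They reach the list $0,1,3,7$ through linking and the skew fibrations of \cite{OT}, whereas we apply Adams's theorem directly. The transfinite scheme behind Theorem \ref{thm:wild} goes back to \cite{CC}, and it was applied to restricted families of circles by Jonsson and W\"astlund \cite{JW}. Our contribution to that argument is the choice of the two families of spheres.

\end{document}
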